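\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}

\title[Non-uniqueness for singular stochastic Volterra equations]{Non-uniqueness for singular stochastic Volterra equations with almost Lipschitz coefficients}
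\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  For singular kernels without a completely positive scaling limit at the origin, one-dimensional stochastic Volterra equations are constructed for which pathwise uniqueness and uniqueness in law fail, although the diffusion coefficient is H{\"o}lder continuous of every order below one. The same occurs for certain decreasing kernels asymptotic to the fractional kernel, and for any two singular fractional kernels of different orders acting together. Consequently, a self-similar kernel admits a Yamada--Watanabe theorem if and only if it is completely positive.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which singular kernels $K$ admit a Yamada--Watanabe theorem for the one-dimensional stochastic Volterra equation (SVE)
\begin{equation}\label{eq:intro}
  X_t=x_0(t)+\int_0^t K(t-s)\mu(s,X_s)\dd s+\int_0^t K(t-s)\sigma(s,X_s)\dd B_s,\quad t\in[0,T].
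\end{equation}
Here $B$ is a Brownian motion and $K$ is non-increasing and comparable to $t^{-\alpha}$ for some $\alpha\in(0,\frac12)$. We show that the answer is not determined by the order $\alpha$ of the singularity. It depends on the sign of the resolvents of $K$. If they fail to be positive at small scales, then no H{\"o}lder exponent below one for $\sigma$ guarantees uniqueness.

Equations of this type go back to Berger and Mizel~\cite{Berger1980}, and non-Lipschitz coefficients arise naturally in rough volatility models~\cite{ElEuch2019,AbiJaber2019}. For constant $K$, Yamada and Watanabe~\cite{Yamada1971} proved pathwise uniqueness when $\sigma$ is $\frac12$-H{\"o}lder continuous, and this extends to sufficiently regular kernels~\cite{AbiJaberElEuch2019,Promel2023}. For the fractional kernel $K(t)=t^{-\alpha}$, Mytnik and Salisbury~\cite{Mytnik2015} obtained pathwise uniqueness for H{\"o}lder exponents $\xi>\frac{1}{2(1-\alpha)}$. Pr{\"o}mel and Scheffels~\cite{Promel2022}, whose work is the starting point of the present one, added time-inhomogeneous coefficients and a class of state-dependent drifts.

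This exponent has recently been shown to be optimal. Neuman~\cite{Neuman2026} and Huber~\cite{Huber2026a} disproved pathwise uniqueness for the rough Heston model, and Xiong and Zheng~\cite{Xiong2026} and Huber~\cite{Huber2026b} did so for exponents arbitrarily close to $\frac{1}{2(1-\alpha)}$. The paper~\cite{Huber2026b} also gives an integral criterion for completely monotone kernels in terms of the size of $K$ near zero. For general singular kernels and possibly degenerate noise, uniqueness is known only under Osgood-type conditions close to Lipschitz continuity~\cite{Wang2008}. These results suggest that the exponent $\frac{1}{2(1-\alpha)}$ should apply to every kernel which behaves like $t^{-\alpha}$.

We prove that this is false, and that the Osgood-type results are optimal up to the power of a logarithm. For example, uniqueness fails for the decreasing analytic kernel
\begin{equation*}
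  K(t)=t^{-\alpha}\big(1+\epsilon\cos(\omega\log t)\big),
\end{equation*}
with suitable, arbitrarily small values of $\epsilon$ and $\epsilon\omega$, and for a coefficient $\sigma$ with modulus of continuity $u\log^\nu(1/u)$. Thus, a perturbation of the fractional kernel which is relatively small together with its derivative moves the critical exponent from $\frac{1}{2(1-\alpha)}$ to $1$. No oscillation is needed if there are two noise terms: the same failure occurs for
\begin{equation}\label{eq:two}
  X_t=x_0(t)+\int_0^t (t-s)^{-\alpha}\sigma(X_s)\dd B_s+\int_0^t (t-s)^{-\tilde\alpha}\tilde\sigma(X_s)\dd \tilde B_s
\end{equation}
whenever $0<\alpha<\tilde\alpha<\frac12$, although the equation is well-posed once either integral is removed.

The relevant property of the kernel is complete positivity in the sense of Cl{\'e}ment and Nohel~\cite{Clement1981}. Positivity properties of this kind are known to govern invariance and comparison for SVEs, see \cite{AbiJaber2019,Alfonsi2023,Canadas2024}. We turn their failure into exponential growth. First, a short burst of noise can make a positive solution negative. This follows from a support argument, as does the failure of comparison in \cite{Canadas2024}. Second, a strong noise acting only on negative values pushes the solution back to zero, except on a rare event which restores the martingale property. Many well separated repetitions therefore act like a large positive drift. Using ever shorter time scales near $t=0$, we obtain a non-zero solution starting from zero. Such solutions were found for small H{\"o}lder exponents, by other mechanisms, by Girsanov~\cite{Girsanov1962} for diffusions and by Mueller, Mytnik and Perkins~\cite{Mueller2014} for the stochastic heat equation.

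\vspace{0.15cm}

\noindent\textbf{Organization of the paper:} The results are stated in Section~\ref{sec:main}. Section~\ref{sec:proof} proves the main theorem in five steps, the first four of which rest on Sections~\ref{sec:step1}--\ref{sec:step4}. Section~\ref{sec:cp} treats completely positive kernels and the examples.

\section{Main results}\label{sec:main}

Let $T\in(0,\infty)$, and let $B$ and $\tilde B$ be Brownian motions on a filtered probability space which are either independent or equal. To treat \eqref{eq:intro} and \eqref{eq:two} at once, we consider
\begin{equation}\label{eq:SVE}
  X_t=x_0(t)+\int_0^t K(t-s)\sigma(s,X_s)\dd B_s+\int_0^t \tilde K(t-s)\tilde\sigma(s,X_s)\dd \tilde B_s,\quad t\in[0,T],
\end{equation}
where $\tilde K$ may be zero. Solutions are always continuous and adapted.

Fix an arbitrary constant $C_K\geq 2$. For $\alpha\in(0,\frac12)$, let $\K_\alpha$ be the set of locally Lipschitz functions $K\colon(0,\infty)\to(0,\infty)$ with
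\begin{equation}\label{eq:class}
  C_K^{-1}t^{-\alpha}\leq K(t)\leq C_Kt^{-\alpha}\quad\text{and}\quad 0\leq -K'(t)\leq C_Kt^{-\alpha-1}\quad\text{a.e.}
\end{equation}
This set is compact for locally uniform convergence on $(0,\infty)$, which by \eqref{eq:class} implies convergence in $L^2(0,t)$ for every $t$. It is invariant under the rescaling $K_r(t):=r^\alpha K(rt)$. The limit points of $K_r$ as $r\to0$ are called the \textit{tangent kernels} of $K$.

For $\lambda>0$, let $R_\lambda$ be the solution of $R_\lambda=K-\lambda K*R_\lambda$. We call $K\in\K_\alpha$ \textit{completely positive} if $R_\lambda\geq0$ for all $\lambda>0$. The definition in \cite{Clement1981} also requires $1-\lambda\int_0^tR_\lambda\geq0$. This is automatic here, since $0\leq R_\lambda(t)\leq K(t)(1-\lambda\int_0^tR_\lambda)$. Log-convex kernels in $\K_\alpha$, and in particular completely monotone ones, are completely positive~\cite{Clement1981}.

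\begin{assumption}\label{ass:kernel}
  Let $\alpha\in(0,\frac12)$ and $K\in\K_\alpha$, and let one of the following hold:
  \begin{enumerate}
    \item[(i)] $\tilde K=0$, and no tangent kernel of $K$ is completely positive;
    \item[(ii)] $\tilde K\in\K_{\tilde\alpha}$ for some $\tilde\alpha\in(\alpha,\frac12)$.
  \end{enumerate}
\end{assumption}

Our coefficients will satisfy, for some $C,\nu>0$ and all $t$ and $x\neq y$,
\begin{equation}\label{eq:modulus}
  |\sigma(t,x)-\sigma(t,y)|+|\tilde\sigma(t,x)-\tilde\sigma(t,y)|\leq C|x-y|\log^\nu\Big(e+\frac1{|x-y|}\Big).
\end{equation}
Bounded functions with this property are H{\"o}lder continuous in $x$ of every order $\xi<1$. The main result is the following.

\begin{theorem}\label{thm:main}
  Suppose Assumption~\ref{ass:kernel}.
  \begin{enumerate}
    \item[(a)] There are bounded measurable $\sigma,\tilde\sigma$ satisfying \eqref{eq:modulus} and $\sigma(t,0)=\tilde\sigma(t,0)=0$ such that the SVE~\eqref{eq:SVE} with $x_0=0$ has a weak solution which is not identically zero.
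    \item[(b)] There are bounded time-independent $\sigma,\tilde\sigma$ satisfying \eqref{eq:modulus} and $x_0\in C^\infty([0,T])$ such that the SVE~\eqref{eq:SVE} has two weak solutions with different laws.
  \end{enumerate}
  In both cases, uniqueness in law and pathwise uniqueness fail.
\end{theorem}

To see that complete positivity is the right condition, we record a converse. It extends the theorems of \cite{Mytnik2015,Promel2022} for the fractional kernel and is proved in Section~\ref{sec:cp}.

\begin{proposition}\label{prop:unique}
  Let $K\in\K_\alpha$ be completely positive and let $x_0$ be continuous. Let $\mu,\sigma$ be measurable and of linear growth. Suppose that, uniformly in time, $\mu$ is Lipschitz continuous and $\sigma$ is $\xi$-H{\"o}lder continuous in space, where $\xi\in(\frac{1}{2(1-\alpha)},1]$. Then pathwise uniqueness holds for the SVE~\eqref{eq:intro}.
\end{proposition}

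For self-similar kernels, the two results leave no intermediate case.

\begin{corollary}\label{cor:dichotomy}
  Let $K\in\K_\alpha$ satisfy $K_\kappa=K$ for some $\kappa>1$. For the SVE~\eqref{eq:intro} with $\mu=0$, bounded $\sigma=\sigma(x)$ and smooth $x_0$, the following are equivalent:
  \begin{enumerate}
    \item[(i)] $K$ is completely positive;
    \item[(ii)] for every $\xi\in(\frac{1}{2(1-\alpha)},1]$, pathwise uniqueness holds for all $x_0$ and all $\xi$-H{\"o}lder continuous $\sigma$;
    \item[(iii)] for some $\xi<1$, uniqueness in law holds for all $x_0$ and all $\xi$-H{\"o}lder continuous $\sigma$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Proposition~\ref{prop:unique} shows that (i) implies (ii). Pathwise uniqueness implies uniqueness in law, see \cite[Theorem~1.5]{Kurtz2014}, so (ii) implies (iii). The tangent kernels of $K$ are the kernels $K_r$ with $r\in[1,\kappa]$, and complete positivity is invariant under rescaling. Hence, if (i) fails, then (iii) fails by Theorem~\ref{thm:main}~(b).
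\end{proof}

The next examples, also verified in Section~\ref{sec:cp}, show how close to the fractional kernel the failure occurs. Throughout, $H:=\frac12-\alpha$.

\begin{corollary}\label{cor:examples}
  For every $\alpha\in(0,\frac12)$, the conclusions of Theorem~\ref{thm:main} hold with $\tilde K=0$
  \begin{enumerate}
    \item[(i)] for $K(t)=t^{-\alpha}(1+\omega^{-1-H}\cos(\omega\log t))$ and all sufficiently large $\omega$;
    \item[(ii)] for some smooth decreasing $K$ with $K(t)\sim t^{-\alpha}$ and $K'(t)\sim-\alpha t^{-\alpha-1}$ as $t\to0$.
  \end{enumerate}
\end{corollary}

\begin{remark}
  The kernel $t^{-\alpha}(1+\varphi(\log t))$ is log-convex if $\varphi$ is small in $C^2(\R)$. Hence, the uniqueness theorem for the fractional kernel survives perturbations which are small in $C^2$, but not those which are small in $C^1$. We do not classify all kernels in $\K_\alpha$: those which are not completely positive but have a completely positive tangent kernel are covered only in part. Our coefficients are degenerate, and the construction does not apply to uniformly elliptic ones.
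\end{remark}

If $\tilde K=0$, we put $\tilde\alpha:=\alpha$. We set $\tilde H:=\frac12-\tilde\alpha$ and fix $\beta$ and $p$ with $\tilde\alpha<\beta<\frac12-\frac1p$. Further, $x^-:=\max(-x,0)$, and $\lesssim$ denotes an inequality up to a constant which is independent of the parameters being varied.

\section{Proof of non-uniqueness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \textit{Step~1:} Consider a large diffusion coefficient supported on the negative half-line. By Lemma~\ref{lem:wall}, the martingale which it generates agrees, outside an event of arbitrarily small probability, with a random variable of bounded variance and non-negative mean. The mean is strictly positive if the solution would otherwise be negative.

  \textit{Step~2:} We precede this coefficient by one which can make a positive solution negative. If the combination produces a positive mean, with constants controlled by a number $\Theta$, we call the pair of kernels $\Theta$-amplifying, see Definition~\ref{def:amp}. By Assumption~\ref{ass:kernel} and Proposition~\ref{prop:amp}, every limit point of $(K_r,\tilde K_r)$ as $r\to0$ has a neighborhood of $\Theta$-amplifying pairs, for some $\Theta$. By compactness, a single $\Theta$ works for all small $r$. In particular:
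  \begin{equation}\label{eq:scales}
    \text{for all small $u$ there is $r\in[u^2,u]$ such that $(K_r,\tilde K_r)$ is $\log(1/u)$-amplifying.}
  \end{equation}
  From here on, only \eqref{eq:class} and \eqref{eq:scales} are used.

  \textit{Step~3:} Section~\ref{sec:step3} constructs coefficients as in (a). They depend on a random sequence $\mathbf S$ which is independent of $(B,\tilde B)$. For large $N$, consider
  \begin{equation}\label{eq:approx}
    X^N_t=x_0(t)+c_N+\int_0^tK(t-s)\sigma^N(s,X^N_s)\dd B_s+\int_0^t\tilde K(t-s)\tilde\sigma^N(s,X^N_s)\dd\tilde B_s,
  \end{equation}
  where $x_0=0$, $c_N=2\cdot10^{-N}$, and $\sigma^N,\tilde\sigma^N$ are the coefficients switched off before time $1/(N+1)$. These are Lipschitz continuous in space. Proposition~\ref{prop:growth} gives $t_*\in(0,T]$ and $b_*>0$ such that, for all large $N$,
  \begin{equation}\label{eq:large}
    \P\big(X^N_{t_*}-x_0(t_*)\geq b_*\big)\geq\tfrac34.
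  \end{equation}

  \textit{Step~4:} Proposition~\ref{prop:clock} provides coefficients and an initial curve as in (b), the latter depending on $\mathbf S$. It also provides Lipschitz approximations $\sigma^N,\tilde\sigma^N$ for which \eqref{eq:large} holds again, whereas the solutions $Y^N$ of \eqref{eq:approx} with $c_N=0$ satisfy, for every value of $\mathbf S$,
  \begin{equation}\label{eq:small}
    \P\big(|Y^N_{t_*}-x_0(t_*)|\leq b_*/2\,\big|\,\mathbf S\big)\geq\tfrac34.
  \end{equation}

  \textit{Step~5:} In either case, Fatou's lemma yields a value of $\mathbf S$ for which the conditional probabilities of the events in \eqref{eq:large} have limit superior at least $\frac34$. We fix this value, so that all data are deterministic, and pass to a subsequence along which the limit superior is attained.

  The coefficients $\sigma^N,\tilde\sigma^N$ are uniformly bounded and converge to $\sigma,\tilde\sigma$, uniformly in space for each positive time. Hence, the martingales $M^N=\int\sigma^N(s,X^N_s)\dd B_s$ and $\tilde M^N=\int\tilde\sigma^N(s,X^N_s)\dd\tilde B_s$ are tight in the $\beta$-H{\"o}lder norm. By Lemma~\ref{lem:conv}, a further subsequence of $(X^N,M^N,\tilde M^N,B,\tilde B)$ converges in law, and the limit satisfies $X=x_0+K*\d M+\tilde K*\d\tilde M$. The martingale property passes to the limit, and so do the identities $\langle M\rangle=\int\sigma(s,X_s)^2\dd s$ and $\langle M,B\rangle=\int\sigma(s,X_s)\dd s$. Thus $M=\int\sigma(s,X_s)\dd B_s$, and likewise for $\tilde M$. Therefore $X$ is a weak solution, and by the portmanteau theorem $\P(X_{t_*}-x_0(t_*)\geq b_*)\geq\frac34$.

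  In case (a), zero is a second solution on the same space. In case (b), the same argument applied to $Y^N$ gives a weak solution which, by \eqref{eq:small}, has a different law. Pathwise uniqueness then fails by \cite[Theorem~1.5]{Kurtz2014}.
\end{proof}

\section{Step~1: Noise acting on the negative half-line}\label{sec:step1}

For $k\in\K_\alpha\cup\K_{\tilde\alpha}$ and a $\beta$-H{\"o}lder continuous function $\phi$ with $\phi_0=0$, we set
\begin{equation}\label{eq:marchaud}
  (k*\d\phi)_t:=k(t)\phi_t+\int_0^t(\phi_t-\phi_s)|k'(t-s)|\dd s.
\end{equation}
For the fractional kernel, this is Marchaud's form of the fractional derivative. We shall use the classical maximum principle which this form makes visible.

\begin{lemma}\label{lem:conv}
  Let $t_0>0$. The map $\phi\mapsto k*\d\phi$ is bounded from $C^\beta([0,t_0])$ to $C([0,t_0])$, uniformly in $k$, and $\int_0^t(k*\d\phi)_s\dd s=(k*\phi)_t$. If $M=\int a\dd W$ for a Brownian motion $W$ and $\|a\|_{L^p(0,t_0)}\leq\Lambda$ a.s., then $k*\d M$ is a version of $\int_0^t k(t-s)\dd M_s$, and
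  \begin{equation*}
    \E\Big[\max_{t\leq t_0}|(k*\d M)_t|^2\Big]\lesssim\Lambda^2.
  \end{equation*}
\end{lemma}

\begin{proof}
  Boundedness follows from \eqref{eq:class} and $\beta>\tilde\alpha$. The integral identity holds for smooth $\phi$ by integration by parts, and extends by approximation in $C^{\beta'}$ with $\tilde\alpha<\beta'<\beta$. The Burkholder--Davis--Gundy and H{\"o}lder inequalities give $\|M_t-M_s\|_{L^q(\P)}\leq C_q\Lambda|t-s|^{1/2-1/p}$ for all $q$. Hence $\E[\|M\|_{C^\beta}^2]\lesssim\Lambda^2$ by Kolmogorov's criterion. To identify the stochastic convolution, integrate by parts on $[0,t-\delta]$ and let $\delta\to0$.
\end{proof}

For $m\geq2$, define the bounded Lipschitz function
\begin{equation*}
  w_m(x):=m^3\min\big((x+1/m)^-,1\big).
\end{equation*}

\begin{lemma}\label{lem:wall}
  Let $k\in\K_\alpha$, $\ell\in(0,1]$, $\Gamma\geq1$, and let $g\in C([0,2\ell])$ satisfy $|g|\leq\Gamma$. Let $z$ solve
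  \begin{equation*}
    z=g+k*\d U,\qquad U_t=\int_0^tw_m(z_s)\dd W_s,\qquad t\in[0,2\ell].
  \end{equation*}
  Let $\tau$ be the first time at which $U=-m$. Let $S$ be uniformly distributed on $[\ell,2\ell]$ and independent of $W$, and set $\zeta_0:=U_S\1_{\{\tau>S\}}$. Then, with $C=C(\alpha,C_K)$:
  \begin{enumerate}
    \item[(i)] $U\leq 2C_K\Gamma$ and $\P(\tau\leq2\ell)\leq2C_K\Gamma/m$;
    \item[(ii)] $\E[\zeta_0]\geq0$ and $\E[\zeta_0^2]\leq C\Gamma^2/\ell$;
    \item[(iii)] if $g\leq-1$ on $[0,\ell]$, then $\E[\zeta_0]\geq\ell/(2C_K)-C\Gamma^2/m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $c:=2C_K\Gamma$, so that $ck(t)\geq\Gamma$ for $t\leq2$, and put $\tau':=\tau\wedge2\ell$.

  (i) Suppose that $U$ reaches a level $c'>c$, for the first time at $t$. By \eqref{eq:marchaud}, $z_t\geq-\Gamma+k(t)c'>0$. Thus $w_m(z)$ vanishes on an interval ending at $t$. Almost surely, $U$ is constant on every interval on which $\langle U\rangle$ is constant, and this contradicts the choice of $t$. Hence $U\leq c$. Since $\E[U_{\tau'}]=0$ and $(U_{\tau'}+m)(c-U_{\tau'})\geq0$, we obtain
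  \begin{equation}\label{eq:qv}
    \P(\tau\leq2\ell)\leq c/m\quad\text{and}\quad\E[\langle U\rangle_{\tau'}]=\E[U_{\tau'}^2]\leq cm.
  \end{equation}

  (ii) Optional stopping gives $\E[\zeta_0]=m\P(\tau\leq S)\geq0$. By It{\^o}'s isometry and \eqref{eq:qv}, we have $\E[\int_0^{\tau'}z_t^2\dd t]\lesssim\Gamma^2m$. Moreover, $x^-\leq2/m+m^{-2}|x|w_m(x)$ for all $x\in\R$. The Cauchy--Schwarz inequality and \eqref{eq:qv} now yield
  \begin{equation}\label{eq:neg}
    \E\bigg[\int_0^{\tau'}z_t^-\dd t\bigg]\lesssim\frac{\Gamma^2}{m}.
  \end{equation}
  Let $\phi:=(U+c)^-$. If $\phi_t=0$, then $(k*\d\phi)_t\leq0$. If $\phi_t>0$, then $\phi_t-\phi_s\leq-(U_t-U_s)$ for $s\leq t$, and so
  \begin{equation*}
    (k*\d\phi)_t\leq-(k*\d U)_t-ck(t)=g(t)-z_t-ck(t)\leq z_t^-.
  \end{equation*}
  Integrating and using Lemma~\ref{lem:conv}, we get $k(2)\int_0^{\tau'}\phi_t\dd t\leq\int_0^{\tau'}z_t^-\dd t$. For $t<\tau$ we have $U_t^2\leq2c^2+2m\phi_t$. Averaging over $S$ and using \eqref{eq:neg}, we conclude that
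  \begin{equation*}
    \E[\zeta_0^2]\leq2c^2+\frac{2m}{\ell}\E\bigg[\int_0^{\tau'}\phi_t\dd t\bigg]\lesssim\frac{\Gamma^2}{\ell}.
  \end{equation*}

  (iii) By Lemma~\ref{lem:conv}, $(k*U)_\ell=\int_0^\ell(z_t-g(t))\dd t\geq\ell-\int_0^\ell z_t^-\dd t$. For $s\leq\ell$, the identity $\E[U_{s\wedge\tau}]=0$ gives $\E[U_s\1_{\{\tau>\ell\}}]\leq m\P(\tau\leq\ell)\leq\E[\zeta_0]$. We take expectations on $\{\tau>\ell\}$ and use $\int_0^\ell k\leq2C_K$ to obtain
  \begin{equation*}
    2C_K\E[\zeta_0]\geq\ell\,\P(\tau>\ell)-\E\bigg[\int_0^{\tau'}z_t^-\dd t\bigg].
  \end{equation*}
  The claim follows from (i) and \eqref{eq:neg}.
\end{proof}

The essential point is that the variance bound in (ii) does not depend on $m$. This is the only reason for choosing the terminal time $S$ at random.

\section{Step~2: Producing a positive mean}\label{sec:step2}

We fix $C_0:=6C_K^2$ and $C_1:=60C_0$. By a \textit{pair} we mean $(k,\tilde k)$ with $k\in\K_\alpha$, where $\tilde k=0$ if $\tilde K=0$ and $\tilde k\in\K_{\tilde\alpha}$ otherwise.

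Given parameters $\vartheta,Q>0$ and $\ell,\epsilon\in(0,1]$ and a level $m\geq2$, set
\begin{equation*}
  f_m(x):=\epsilon\sgn(x)\min\big((|x|-1/m)^+,Q\big).
\end{equation*}
Let $(W,\tilde W)$ be distributed as $(B,\tilde B)$, and let $S$ be independent of it and uniform on $[\ell,2\ell]$. On the time interval $[0,\vartheta+3]$, which we call a \textit{window}, we use the coefficients
\begin{equation}\label{eq:wincoef}
  (a,\tilde a)(t,x):=(e,\tilde e)(t,x)+
  \begin{cases}
    (-f_m(x),f_m(x)),& t<\vartheta,\\
    (w_m(x),0),&\vartheta\leq t\leq\vartheta+S,\\
    (0,0),& t>\vartheta+S.
  \end{cases}
\end{equation}
The perturbation $(e,\tilde e)$ is needed only for Theorem~\ref{thm:main}~(b). We call it \textit{admissible} if it is a bounded measurable function of $(t,x,S)$ which is uniformly Lipschitz in $x$, does not depend on $S$ for $t<\vartheta$, vanishes for $t\in[\vartheta,\vartheta+S]$, and satisfies
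\begin{equation*}
  \big\|\sup\nolimits_x(|e|+|\tilde e|)\big\|_{L^p(0,\vartheta+3)}\leq1/m.
\end{equation*}
For continuous $g$, let $z$ be the unique solution of
\begin{equation}\label{eq:window}
  z=g+k*\d M+\tilde k*\d\tilde M,\quad M=\int_0^\cdot a(s,z_s)\dd W_s,\quad\tilde M=\int_0^\cdot\tilde a(s,z_s)\dd\tilde W_s.
\end{equation}
With $U_t:=M_{\vartheta+t}-M_\vartheta$, we define
\begin{equation*}
  \zeta:=M_{\vartheta+3}-U_S\1_{\{\min_{[0,S]}U\leq-m\}}\quad\text{and}\quad\tilde\zeta:=\tilde M_{\vartheta+3}.
\end{equation*}
We call $g$ \textit{regular} if $\min g\geq1$ and $\max g\leq C_0\min g$ on the window.

\begin{definition}\label{def:amp}
  A pair is \emph{$\Theta$-amplifying} if there are $\vartheta\in[1/\Theta,\Theta-3]$, $Q\in(0,\Theta]$ and $\ell,\epsilon\in(0,1]$ such that, for all $m\geq\Theta$, all admissible perturbations and all regular $g$:
  \begin{enumerate}
    \item[(A1)] $\E[\zeta]\geq0$, $\E[\tilde\zeta]=0$ and $\E[\zeta^2+\tilde\zeta^2]\leq\Theta$;
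    \item[(A2)] with probability at least $1-\Theta/m$, we have $M_{\vartheta+3}=\zeta$ and $\max|M|+\max|\tilde M|\leq3m$;
    \item[(A3)] if $\max g\leq C_1$, then $\E[\zeta]\geq1/\Theta$.
  \end{enumerate}
\end{definition}

This property is preserved when $\Theta$ is increased. To verify it, we first solve a deterministic control problem.

\begin{lemma}\label{lem:sign}
  Consider a pair such that either $\tilde k\neq0$ or $k$ is not completely positive. Then there are $\vartheta,Q>0$, $\ell\in(0,1]$ and a bounded function $v$ vanishing outside $[0,\vartheta]$ with the following property. For all pairs in a neighborhood of the given one and all continuous $g$ with $1\leq g\leq C_1$, the solution of
  \begin{equation*}
    y=g+j*(vy),\qquad j:=\tilde k-k,
  \end{equation*}
  satisfies $|y|\leq Q$ on $[0,\vartheta]$ and $y\leq-2$ on $[\vartheta,\vartheta+\ell]$.
\end{lemma}

\begin{proof}
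  Fix $v$. By Gr{\"o}nwall's inequality for weakly singular kernels, $y$ is bounded and depends continuously on $j\in L^1$, uniformly in $g$. The functions $y-g=j*(vy)$ are equicontinuous. It therefore suffices to achieve $y(\vartheta)\leq-C_1-3$ for the given pair and all $g$.

  Let $\tilde k=0$. Choose $\lambda$ and $\vartheta$ such that the resolvent of $k$ satisfies $R_\lambda(\vartheta)<0$. Since $R_\lambda$ is continuous on $(0,\infty)$, there are $c>0$ and $\delta\in(0,\vartheta)$ with $R_\lambda\leq-c$ on $[\vartheta-\delta,\vartheta]$. Take $v=-\Lambda$ on $[0,\delta]$ and $v=\lambda$ on $(\delta,\vartheta]$, where $\Lambda>0$. Then $y\geq1$ on $[0,\delta]$. On $[0,\vartheta]$ we have $y+\lambda k*y=g+(\Lambda+\lambda)k*(y\1_{[0,\delta]})$, that is,
  \begin{equation*}
    y=g-\lambda R_\lambda*g+(\Lambda+\lambda)R_\lambda*(y\1_{[0,\delta]}).
  \end{equation*}
  Hence $y(\vartheta)\leq C_1(1+\lambda\|R_\lambda\|_{L^1(0,\vartheta)})-c\delta\Lambda$, and we take $\Lambda$ large.

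  Let $\tilde k\neq0$. Since $\tilde\alpha>\alpha$, there are $c>0$ and $0<\delta<\vartheta$ such that $j\geq0$ on $(0,\delta]$ and $j\leq-c$ on $[\vartheta-\delta,\vartheta]$. For $v=\Lambda\1_{[0,\delta]}$ we get $y\geq1$ on $[0,\delta]$ and $y(\vartheta)\leq C_1-c\delta\Lambda$.
\end{proof}

\begin{proposition}\label{prop:amp}
  Every pair as in Lemma~\ref{lem:sign} has a neighborhood which, for some $\Theta$, consists of $\Theta$-amplifying pairs.
\end{proposition}

\begin{proof}
  Take $\vartheta,Q,\ell,v$ and the neighborhood from Lemma~\ref{lem:sign}. Implicit constants may depend on these, but not on $\epsilon$, $m$, $g$ or the perturbation. Let $z^1$ solve \eqref{eq:window} with the coefficients switched off after time $\vartheta$. Then $z^1$ is independent of $S$, and by Lemma~\ref{lem:conv} the variable $\Gamma_1:=\max|z^1-g|$ satisfies $\E[\Gamma_1^2]\lesssim1$.

  We condition on the Brownian motions up to time $\vartheta$. Then $U$ coincides on $[0,S]$ with the martingale of Lemma~\ref{lem:wall} for the curve $g_1:=z^1(\vartheta+\cdot)$. If $\Gamma_1\leq\min g$, then $g_1\geq0$ and so $U=0$. Otherwise, the regularity of $g$ gives $|g_1|\leq\Gamma:=(C_0+1)(1+\Gamma_1)$. In both cases, the conclusions of Lemma~\ref{lem:wall} hold with this $\Gamma$. The rest of $M$ and the martingale $\tilde M$ have uniformly bounded quadratic variations, and $\zeta=(M_{\vartheta+3}-U_S)+\zeta_0$. This gives (A1) and (A2) for large $\Theta$. It also gives
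  \begin{equation}\label{eq:gain}
    \E[\zeta]\geq\frac{\ell}{2C_K}\P(F)-\frac Cm,\qquad F:=\{g_1\leq-1\text{ on }[0,\ell]\}.
  \end{equation}

  Now let $\max g\leq C_1$. Let $\Q$ be the Cameron--Martin shift of $\P$ under which $W-\epsilon^{-1}\int_0^\cdot v$ and $\tilde W-\epsilon^{-1}\int_0^\cdot v$ are Brownian motions. Then
  \begin{equation*}
    z^1=g+j*\big(v\,\epsilon^{-1}f_m(z^1)\big)+\varrho.
  \end{equation*}
  Here $\varrho$ is the sum of the stochastic convolutions with respect to the new Brownian motions and of $\epsilon^{-1}(k*(ve)+\tilde k*(v\tilde e))$. By Lemma~\ref{lem:conv} and H{\"o}lder's inequality, $\E_\Q[\max|\varrho|]\lesssim\epsilon+(m\epsilon)^{-1}$. On $[0,\vartheta]$ we have $|\epsilon^{-1}f_m(z^1)-y|\leq|z^1-y|+1/m$, because $|y|\leq Q$ there. A pathwise application of Gr{\"o}nwall's inequality yields
  \begin{equation*}
    \E_\Q\big[\max|z^1-y|\big]\lesssim\epsilon+(m\epsilon)^{-1}.
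  \end{equation*}
  We can thus fix $\epsilon$ such that $\Q(F)\geq\frac12$ whenever $m\geq\epsilon^{-2}$. By the Cauchy--Schwarz inequality, $\P(F)\geq\frac14\exp(-2\epsilon^{-2}\|v\|_{L^2}^2)$. Together with \eqref{eq:gain}, this gives (A3) for large $\Theta$.
\end{proof}

\section{Step~3: Growth from zero}\label{sec:step3}

\subsection{Choice of the coefficients}

For $n\geq n_0$, where $n_0\geq1/T$ will be taken large, set
\begin{equation*}
  s_n:=1/n,\qquad I_n:=[s_{n+1},s_n],\qquad\delta_n:=s_n-s_{n+1},\qquad b_n:=10^{-n}.
\end{equation*}
During $I_n$, the solution will grow from the level $b_n$ to the level $b_{n-1}$. Fix $A$ such that $A\alpha H/2\geq3+3/\alpha$. By \eqref{eq:scales}, there are $r_n\in[n^{-2A},n^{-A}]$ for which $(K_{r_n},\tilde K_{r_n})$ is $n$-amplifying. The number of windows in $I_n$, their spacing and their level are
\begin{equation*}
  q_n:=\lceil n^2(\delta_n/r_n)^\alpha\rceil,\qquad\Delta_n:=\frac{\delta_n}{2q_n},\qquad m_n:=q_n^{5/4}.
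\end{equation*}
Since $n^{\alpha A}\leq q_n\leq 2n^2(\delta_n/r_n)^\alpha$, we have
\begin{equation}\label{eq:param}
  (r_n/\Delta_n)^\alpha\leq4n^2q_n^{\alpha-1}\quad\text{and}\quad n^{1+3/\alpha}q_n^{-H/2}\leq n^{-2}.
\end{equation}
In particular, $nr_n\leq\Delta_n/2$ and $m_n\geq n$.

At each of the times $t_i\in\{s_n-l\Delta_n:1\leq l\leq q_n\}$ we place a window, shrunk by the factor $r_n$. Let $(a_i,\tilde a_i)$ be given by \eqref{eq:wincoef}, with the parameters belonging to $(K_{r_n},\tilde K_{r_n})$, the level $m_n$, an independent variable $S_i$ and any admissible perturbation. On this window we set
\begin{equation}\label{eq:coef}
  \sigma(t_i+r_nu,x):=b_nr_n^{-H}a_i(u,x/b_n),\qquad\tilde\sigma(t_i+r_nu,x):=b_nr_n^{-\tilde H}\tilde a_i(u,x/b_n).
\end{equation}
Outside the windows, both coefficients vanish. We write $\mathbf S:=(S_i)_i$.

For Theorem~\ref{thm:main}~(a), all perturbations are zero. For $t\in I_n$, the functions $\sigma(t,\cdot)$ and $\tilde\sigma(t,\cdot)$ are then either zero or among
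\begin{equation*}
  F_n^1:=-b_nr_n^{-H}f_{m_n}(\cdot/b_n),\quad\tilde F_n^1:=b_nr_n^{-\tilde H}f_{m_n}(\cdot/b_n),\quad F_n^2:=b_nr_n^{-H}w_{m_n}(\cdot/b_n).
\end{equation*}
Choose $\nu$ with $r_n^{-1/2}m_n^3\leq n^\nu$ for all $n\geq n_0$. Each of these three functions
\begin{equation}\label{eq:size}
  \text{is $n^\nu$-Lipschitz, is bounded by $n^\nu b_n$, and vanishes on $[-n^{-\nu}b_n,n^{-\nu}b_n]$.}
\end{equation}
Since $n^\nu\min(u,b_n)\lesssim u\log^\nu(e+1/u)$ uniformly in $n$ and $u>0$, the bound \eqref{eq:modulus} holds.

\subsection{Key argument: The windows act as a positive drift}

For $N\geq n_0$, let $Z^N$ solve \eqref{eq:SVE} with the constant initial curve $2b_N$ and the coefficients \eqref{eq:coef}, switched off before time $s_{N+1}$. We put $t_*:=s_{n_0}$ and $b_*:=b_{n_0}$.

\begin{proposition}\label{prop:growth}
  If $n_0$ is sufficiently large, then $\P(Z^N_{t_*}\geq b_*)\geq\frac78$ for all $N\geq n_0$ and all admissible perturbations.
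\end{proposition}

\begin{proof}
  Number the windows in $I_N,\dots,I_{n_0}$ chronologically, and let $n(i)$ be the index of the interval containing window $i$. Let $\mathcal F_i$ be generated by the Brownian motions up to time $t_i$ and by $(S_l)_{l<i}$. For $t\geq t_i$, let $G_i(t)$ be $2b_N$ plus the contributions of the windows $l<i$ to $Z^N_t$. This curve is $\mathcal F_i$-measurable. By Brownian scaling, with $n=n(i)$, the process $b_n^{-1}Z^N_{t_i+r_n\cdot}$ solves \eqref{eq:window} for the pair $(K_{r_n},\tilde K_{r_n})$ and the curve $g_i:=b_n^{-1}G_i(t_i+r_n\cdot)$. We denote its martingales by $M^i$ and $\tilde M^i$.

  If $g_i$ is regular, then (A1)--(A3) hold conditionally on $\mathcal F_i$ with $\Theta=n$, and we write $\zeta_i,\tilde\zeta_i$ for the corresponding variables. Otherwise we set $\zeta_i=\tilde\zeta_i=0$. Let $\gamma_i:=\E[\zeta_i|\mathcal F_i]\geq0$. We shall compare $G_i$ with the non-increasing function
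  \begin{equation*}
    D_i(t):=2b_N+\sum_{l<i}b_{n(l)}r_{n(l)}^\alpha\gamma_lK(t-t_l),\qquad t\geq t_i.
  \end{equation*}
  Let $D^{(n)}$ be the same expression with the sum taken over all windows with $n(l)>n$.

  \textit{(i) A good event.} Let $\Omega_n$ be the event on which the conclusion of (A2) holds in every window of $I_n$ with regular $g_i$, and all initial partial sums of $\zeta_i-\gamma_i$ and of $\tilde\zeta_i$ over the windows of $I_n$ are bounded in absolute value by $q_n^{(1+H)/2}$. By (A1), (A2), Doob's inequality and \eqref{eq:param},
  \begin{equation*}
    \P(\Omega_n^c)\lesssim nq_n^{-1/4}+nq_n^{-H}\lesssim n^{-2}.
  \end{equation*}
  For large $n_0$, the event $\bigcap_{n=n_0}^N\Omega_n$ thus has probability at least $\frac78$. We argue pathwise on it.

  \textit{(ii) The error terms.} Suppose that the first few windows of $I_n$ have regular curves, and let $t$ be at least $\Delta_n$ later than each of their starting times. Such a window $l$ contributes to $Z^N_t$ the amount
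  \begin{equation*}
    b_nr_n^\alpha\int K(t-t_l-r_nu)\dd M^l_u+b_nr_n^{\tilde\alpha}\int\tilde K(t-t_l-r_nu)\dd\tilde M^l_u.
  \end{equation*}
  Its length is at most $nr_n\leq\Delta_n/2$. By integration by parts, \eqref{eq:class}, (A2) and $\tilde\alpha\geq\alpha$, the amount equals
  \begin{equation*}
    b_nr_n^\alpha K(t-t_l)\zeta_l+b_nr_n^{\tilde\alpha}\tilde K(t-t_l)\tilde\zeta_l+O\bigg(b_nnm_n\Big(\frac{r_n}{t-t_l}\Big)^{1+\alpha}\bigg).
  \end{equation*}
  We sum over these windows and use Abel summation, noting that the weights $K(t-t_l)$ and $\tilde K(t-t_l)$ are monotone in $l$. The total contribution then differs from $\sum_lb_nr_n^\alpha\gamma_lK(t-t_l)$ by at most a constant times
  \begin{equation*}
    b_n\Big(\frac{r_n}{\Delta_n}\Big)^\alpha q_n^{(1+H)/2}+b_nnm_n\Big(\frac{r_n}{\Delta_n}\Big)^{1+\alpha}\lesssim b_n\big(n^2q_n^{-H/2}+n^{1+3/\alpha}q_n^{-1/4}\big)\lesssim b_nn^{-2}.
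  \end{equation*}
  Here we used \eqref{eq:param} and $(1-\alpha^2)/\alpha\geq\frac32$. For large $n_0$, this error is at most $b_n/2$. Summing over the intervals, we see that, if $g_l$ is regular for all $l<i$, then
  \begin{equation}\label{eq:error}
    |G_i(t)-D_i(t)|\leq b_{n(i)},\qquad t\geq t_i.
  \end{equation}

  \textit{(iii) Induction.} We claim, for $n=N,N-1,\dots,n_0-1$, that
  \begin{equation}\label{eq:induction}
    g_l\text{ is regular whenever }n(l)>n,\quad\text{and}\quad D^{(n)}(s_n)\geq2b_n.
  \end{equation}
  This is clear for $n=N$. Assume it for some $n\geq n_0$. We shall use that, by \eqref{eq:class},
  \begin{equation}\label{eq:harnack}
    K(u)\leq C_K^2(u'/u)^\alpha K(u'),\qquad0<u\leq u'.
  \end{equation}
  Consider the windows $i$ of $I_n$ in turn. On window $i$ we have $D_i\geq D^{(n)}(s_n)\geq2b_n$, so \eqref{eq:error} gives $\frac12D_i\leq G_i\leq\frac32D_i$. All earlier windows start no later than $t_i-\Delta_n$, so \eqref{eq:harnack} gives $\max D_i\leq2C_K^2\min D_i$ on window $i$. Hence $g_i$ is regular.

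  It remains to show that $D^{(n-1)}(s_{n-1})\geq20b_n$. For every window $l$ with $n(l)\geq n$,
  \begin{equation}\label{eq:average}
    \frac1{q_n}\sum_{i>l,\;n(i)=n}K(t_i-t_l)\leq C_0K(s_{n-1}-t_l).
  \end{equation}
  If $n(l)>n$, this follows from \eqref{eq:harnack}, because $t_i\geq s_{n+1}+\delta_n/2$ and $s_{n-1}\leq s_{n+1}+4\delta_n$. If $n(l)=n$, the left-hand side is at most $2C_K(\delta_n/2)^{-\alpha}\leq C_0K(4\delta_n)$.

  Suppose that $D^{(n-1)}(s_{n-1})<20b_n$. By \eqref{eq:average}, the average of $D_i(t_i)$ over the windows of $I_n$ is then less than $20C_0b_n$. At least half of these windows therefore satisfy $D_i(t_i)\leq40C_0b_n$, and hence $\max g_i\leq C_1$. For them, (A3) gives $\gamma_i\geq1/n$. It follows that
  \begin{equation*}
    D^{(n-1)}(s_{n-1})\geq\frac{q_n}{2n}b_nr_n^\alpha K(4\delta_n)\geq\frac{n}{4C_K}b_n,
  \end{equation*}
  which is a contradiction if $n_0\geq80C_K$. This proves \eqref{eq:induction}.

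  Finally, the estimate in (ii) also applies at $t=t_*$. It gives $Z^N_{t_*}\geq D^{(n_0-1)}(t_*)-b_*\geq b_*$.
\end{proof}

\section{Step~4: Removing the time dependence}\label{sec:step4}

We store the functions $F_n^1$ and $F_n^2$ in disjoint regions of space and let $x_0$ select between them. Put $h_n:=n^{\nu+1}b_n$ and $\chi_n(x):=\min((2-|x|/h_n)^+,1)$. We take $n_0$ so large that $9h_{n+1}\leq h_n\leq e^{-n-1}$ for $n\geq n_0$, and define
\begin{equation}\label{eq:auto}
  \begin{split}
  \sigma(x)&:=\sum_{n\geq n_0}\Big((\chi_nF_n^1)(x-3h_n)+(\chi_nF_n^2)(x-7h_n)\Big),\\
  \tilde\sigma(x)&:=\sum_{n\geq n_0}(\chi_n\tilde F_n^1)(x-3h_n).
  \end{split}
\end{equation}
In each series, at most one function is non-zero at any given point. By \eqref{eq:size}, the functions with index $n$ are $2n^\nu$-Lipschitz and bounded by $n^\nu b_n$. Hence \eqref{eq:modulus} holds. Let $\sigma^N,\tilde\sigma^N$ be the sums over $n\leq N$, switched off before time $s_{N+1}$.

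\begin{proposition}\label{prop:clock}
  If $n_0$ is sufficiently large, there is $x_0\in C^\infty([0,T])$, depending measurably on $\mathbf S$, such that \eqref{eq:large} and \eqref{eq:small} hold for these coefficients and all $N\geq n_0$.
\end{proposition}

\begin{proof}
  Define $\eta_n$ by $4n^\nu(3\eta_n)^{1/p}=n^{-\nu-1}$. Outside the windows, let $x_0(t):=-e^{-1/t}$, with $x_0(0):=0$. On a window $i$ of $I_n$, in the time variable $u=(t-t_i)/r_n$, let $x_0:=3h_n$ on $[\eta_n,\vartheta-\eta_n]$ and $x_0:=7h_n$ on $[\vartheta,\vartheta+S_i]$. From $u=\vartheta+S_i+\eta_n$ on, let again $x_0(t):=-e^{-1/t}$. On the three remaining intervals, each of length $\eta_n$, we interpolate by convex combinations, using rescaled copies of a fixed smooth cut-off function. Let $E$ be the union of all these transition intervals in the original time variable. On $I_n$, each derivative of $x_0$ is bounded by $e^{-n}$ times a polynomial in $n$. Thus $x_0\in C^\infty([0,T])$.

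  Consider the auxiliary equation whose coefficients are the unperturbed ones from \eqref{eq:coef} outside $E$, and are
  \begin{equation*}
    \sigma^N\big(t,x_0(t)+\min(x,h_n)\big),\qquad\tilde\sigma^N\big(t,x_0(t)+\min(x,h_n)\big)\qquad\text{for }t\in E\cap I_n.
  \end{equation*}
  As before, they are switched off before time $s_{N+1}$. The spatial arguments above are at most $8h_n$, so the coefficients are bounded by $n^\nu b_n$ on $I_n$. By the choice of $\eta_n$, they are of the form \eqref{eq:coef} with admissible perturbations. Let $Z^N$ and $\hat Z^N$ be the solutions with the initial values $2b_N$ and $0$, respectively.

  By Lemma~\ref{lem:conv} and Chebyshev's inequality, for every value of $\mathbf S$,
  \begin{equation*}
    \P\Big(\max_{I_n}\big(|Z^N|\vee|\hat Z^N|\big)\geq h_n\,\Big|\,\mathbf S\Big)\lesssim n^{-2}.
  \end{equation*}
  For $t\in I_n$ and $|x|\leq h_n$, the auxiliary coefficients equal $\sigma^N(t,x_0(t)+x)$ and $\tilde\sigma^N(t,x_0(t)+x)$. By local uniqueness for Lipschitz coefficients, we therefore have $X^N-x_0=Z^N$ and $Y^N-x_0=\hat Z^N$ on $[0,t_*]$, with conditional probability at least $\frac78$ if $n_0$ is large. Proposition~\ref{prop:growth} now gives \eqref{eq:large}.

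  Put $d_n:=n^{-\nu}b_n$, and let $J^n$ be the part of $\hat Z^N$ which comes from integrating over $E\cap I_n$. By Lemma~\ref{lem:conv} and the choice of $\eta_n$, we have $\E[\max_{[0,t_*]}|J^n|^2\,|\,\mathbf S]\lesssim n^{-2}d_n^2$. For large $n_0$, with conditional probability at least $\frac78$, it follows that $|J^n|\leq d_n/2$ on $[0,t_*]$ for all $n$. On this event, suppose that there is a first time $t$ such that $t\in I_n$ and $|\hat Z^N_t|\geq d_n$ for some $n$. By \eqref{eq:size}, the integrands vanish on $[0,t]\setminus E$. Hence $|\hat Z^N_t|\leq\sum_{l\geq n}d_l/2<d_n$, a contradiction. Thus $|\hat Z^N_{t_*}|<d_{n_0}\leq b_*/2$, and \eqref{eq:small} follows.
\end{proof}

\section{Completely positive kernels and examples}\label{sec:cp}

\subsection{Pathwise uniqueness}

If $K\in\K_\alpha$ is completely positive, then by \cite[Theorem~2.2]{Clement1981} there are $c\geq0$ and a non-negative, non-increasing $L\in L^1(0,T)$ with $cK+L*K=1$. Since $K$ is unbounded, $c=0$. The following lemma is a version of the invariance argument of \cite[Theorem~3.6]{AbiJaber2019} for random coefficients.

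\begin{lemma}\label{lem:positive}
  Let $K\in\K_\alpha$ be completely positive. Let $b,c,u$ be progressively measurable, with $b,c$ bounded, $u\geq0$ and $\sup_t\E[u_t^q]<\infty$ for all $q$. Then the solution of
  \begin{equation}\label{eq:linear}
    V_t=\int_0^tK(t-s)\big((c_sV_s+u_s)\dd s+b_sV_s\dd B_s\big)
  \end{equation}
  is non-negative, and $\sup_t\E[V_t]\leq C\sup_t\E[u_t]$ with $C$ independent of $b$.
\end{lemma}

\begin{proof}
  For $\delta>0$, replace $V_s$ on the right-hand side by $(V_s-\delta)^+$, and write the resulting equation as $V=K*\d Y$. By the stochastic Fubini theorem, $L*V=Y$. Suppose that $\tau:=\inf\{t:V_t<0\}<T$. On some interval $[\tau,\tau+\eta]$ we have $V<\delta$, so $Y$ is non-decreasing there. On the same interval, $L*(V\1_{[0,\tau]})$ is non-increasing. Hence $L*(V\1_{(\tau,T]})$ is non-decreasing on $[0,\tau+\eta]$. So is its convolution with $K$, which equals $\int_\tau^{t\vee\tau}V_s\dd s$. Thus $V\geq0$ on $[\tau,\tau+\eta]$, a contradiction.

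  Letting $\delta\to0$, we obtain a non-negative solution of \eqref{eq:linear}, which is the unique one. The bound follows by taking expectations and applying Gr{\"o}nwall's inequality.
\end{proof}

We now convert the non-Lipschitz part of the noise into a small drift. This is related in spirit to the coupling method used for weak uniqueness in \cite{Hamaguchi2023}.

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
  Let $Z$ be the difference of two solutions and let $\epsilon\in(0,1)$. Distinguishing the cases $|Z_s|>\epsilon$ and $|Z_s|\leq\epsilon$, we can write
  \begin{equation*}
    Z_t=\int_0^tK(t-s)\big(c_sZ_s\dd s+(b_sZ_s+e_s)\dd B_s\big),\qquad|c|\lesssim1,\quad|b|\lesssim\epsilon^{\xi-1},\quad|e|\lesssim\epsilon^\xi.
  \end{equation*}
  Let $K^r:=K*(r^{-1}\1_{[0,r]})$. By \eqref{eq:class}, $\|K-K^r\|_{L^2(0,T)}\lesssim r^H$. Let $h$ solve the linear equation
  \begin{equation*}
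    h_t=\int_0^t(K-K^r)(t-s)\dd M_s,\qquad M:=\int_0^\cdot(b_sh_s+e_s)\dd B_s.
  \end{equation*}
  Choose $r=c_0\epsilon^{(1-\xi)/H}$ with a small constant $c_0>0$. Then It{\^o}'s isometry gives $\|h_t\|_{L^2(\P)}\lesssim\epsilon$, and hence $\|b_th_t+e_t\|_{L^2(\P)}\lesssim\epsilon^\xi$. By the stochastic Fubini theorem, $Z-h$ solves \eqref{eq:linear} with the signed input
  \begin{equation*}
    u_t:=c_th_t+r^{-1}\big(M_t-M_{(t-r)^+}\big),\qquad\E[|u_t|]\lesssim\epsilon^\xi r^{-1/2}.
  \end{equation*}
  We apply Lemma~\ref{lem:positive} to $u^+$ and $u^-$ and use linearity to obtain
  \begin{equation*}
    \E[|Z_t|]\lesssim\epsilon+\epsilon^{\xi-(1-\xi)/(2H)}.
  \end{equation*}
  The last exponent is positive since $\xi>\frac1{1+2H}=\frac1{2(1-\alpha)}$. Letting $\epsilon\to0$ gives $Z=0$.
\end{proof}

\subsection{Kernels close to the fractional kernel}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
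  (i) Put $\epsilon:=\omega^{-1-H}$ and $\kappa:=e^{2\pi/\omega}$. Since $\epsilon\omega\to0$, we have $K\in\K_\alpha$ for large $\omega$. As $K_\kappa=K$, it suffices to show that $K$ is not completely positive. With $\Gamma$ now denoting the Gamma function, the Laplace transform of $K$ is
  \begin{equation*}
    \hat K(u)=\Gamma(1-\alpha)u^{\alpha-1}\big(1+\delta\cos(\omega\log u-\varphi)\big),\qquad\delta:=\epsilon\frac{|\Gamma(1-\alpha+i\omega)|}{\Gamma(1-\alpha)}<1,
  \end{equation*}
  for some $\varphi\in\R$. Hence $\Phi:=1/\hat K$ has an expansion $\Phi(u)=\sum_{l\in\mathbb Z}c_lu^{1-\alpha+il\omega}$ with geometrically decaying coefficients, and $|c_1|/c_0=\delta/(1+\sqrt{1-\delta^2})\geq\delta/2$.

  Suppose that $K$ is completely positive. The non-negative function $\lambda^2tR_\lambda(t)$ has the Laplace transform $\lambda^2\Phi'/(\lambda+\Phi)^2$. Letting $\lambda\to\infty$, we see that $\Phi'$ is the Laplace transform of a non-negative measure $\mathfrak m$. From $\Phi'(\kappa u)=\kappa^{-\alpha}\Phi'(u)$ we get $\mathfrak m(\kappa\,\cdot)=\kappa^\alpha\mathfrak m$. Splitting $(0,\infty)$ into the intervals $[\kappa^l,\kappa^{l+1})$ gives
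  \begin{equation*}
    \int_1^\kappa\Phi'(u)u^{s-1}\dd u=\Gamma(s)\int_{[1,\kappa)}t^{-s}\,\mathfrak m(\d t),\qquad s\in\{\alpha,\alpha-i\omega\}.
  \end{equation*}
  The left-hand sides equal $c_0(1-\alpha)\log\kappa$ and $c_1(1-\alpha+i\omega)\log\kappa$, respectively. Since $\mathfrak m\geq0$, it follows that $|c_1|\omega/|\Gamma(\alpha-i\omega)|\leq c_0/\Gamma(\alpha)$. By Stirling's formula, this means $\epsilon\omega^{1+2H}\lesssim1$. But $\epsilon\omega^{1+2H}=\omega^H$, so this is impossible for large $\omega$.

  (ii) Let $k_j$ be the kernels from (i) for a sequence of large frequencies $\omega_j\to\infty$. By Proposition~\ref{prop:amp}, there are $\Theta_j$ such that $(k,0)$ is $\Theta_j$-amplifying whenever $k\in\K_\alpha$ agrees with $k_j$ on $[1/\Theta_j,\Theta_j]$. Choose $u_j\downarrow0$ with $u_{j+1}\leq u_j^3$ and with $\log(1/u_j)$ sufficiently large in terms of $\Theta_j$ and $\Theta_{j+1}$. Let $K:=k_1$ on $[u_1,\infty)$ and $K:=k_j$ on $[eu_{j+1},u_j]$. In between, interpolate by a fixed smooth cut-off function of $\log t$.

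  The functions $t^\alpha k_j-1$ and $t^{\alpha+1}k_j'+\alpha$ are uniformly small and tend to zero uniformly as $j\to\infty$. Hence $K\in\K_\alpha$, and $K$ has the stated asymptotics. Let $u\in[u_{j+1},u_j]$. For some $l\in\{j,j+1\}$, we have $K=k_l$ on a subinterval of $[u^2,u]$ of logarithmic length at least $(\log(1/u_j)-1)/2$. This subinterval contains an integer power $r$ of $e^{2\pi/\omega_l}$ such that $K_r=k_l$ on $[1/\Theta_l,\Theta_l]$. Since $\Theta_l\leq\log(1/u)$, condition \eqref{eq:scales} holds, and Steps~3--5 of Section~\ref{sec:proof} apply.
\end{proof}

\end{document}
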